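\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{assum}[thm]{Assumptions}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}

\begin{document}

\title{Optimal Tuning of Hybrid Monte Carlo for Dependent Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For targets with $d$ independent, identically distributed components, Hybrid Monte Carlo (HMC) with leapfrog step-size $h=l\,d^{-1/4}$ is known to have a Gaussian limiting energy error and an optimal acceptance probability of $0.651$. We remove the assumption of independence. Under bounds on four derivatives of the potential and a delocalisation condition on the integration error, we prove that the law of the energy error is within $d^{-1/8+o(1)}$ of the mixture $N(l^4\Sigma_d/2,\,l^4\Sigma_d)$, where $\Sigma_d$ is an explicit random variable. No convexity, isoperimetry or decay of correlations is needed. We verify the hypotheses for light-tailed products, mean-field models, the lattice $\phi^4$ field at every temperature, and Bayesian logistic regression with a number of observations proportional to $d$. The asymptotically optimal acceptance probability is never larger than $0.651$, and it equals $0.651$ exactly when $\Sigma_d$ is asymptotically constant. A Poincar\'e constant as large as $d^{1-\epsilon}$ suffices for $\Sigma_d$ to concentrate. We also show that the limit law fails for a strongly log-concave target with uniformly bounded derivatives, so that smoothness and good conditioning alone are not enough.
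\end{abstract}
\maketitle

\section{Introduction}

Hybrid Monte Carlo (HMC) was devised for lattice field theory \cite{DKPR} and is now a standard sampler in Bayesian statistics. It proposes moves by integrating Hamilton's equations with the leapfrog scheme, and it accepts them with a probability determined by the error in the energy. The step-size $h$ is usually chosen by aiming at a prescribed acceptance rate.

This practice rests on a theorem of Beskos, Pillai, Roberts, Sanz-Serna and Stuart \cite{BPRSS}. Suppose that the target has $d$ independent, identically distributed (iid) components and that
\begin{equation}\label{eq:scale}
h=l\cdot d^{-1/4}.
\end{equation}
Then the mean acceptance probability converges to $2\Phi(-l^2\sqrt\Sigma/2)$, where $\Phi$ is the standard normal distribution function and $\Sigma$ is a constant. The most efficient $l$ gives the value $0.651$. The proof applies the central limit theorem to a sum of independent energy errors. For interacting fields the same formula has long been used on heuristic grounds \cite{GIKP}. As far as we know, it has been proved only for product targets and for Gaussian targets.

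In this paper we treat dependent, non-Gaussian targets. We prove that the mean acceptance probability is
\[
\E\,\big[\,2\Phi(-l^2\sqrt{\Sigma_d}/2)\,\big]+\mathcal O(d^{-1/8+o(1)}),
\]
where $\Sigma_d$ is an explicit function of the current state: Theorem \ref{thm:main}. The hypotheses place no restriction on the correlations of the target, which may be critical or have several phases. They hold for all the potentials treated in Section 5 of \cite{BPRSS}. They also hold for light-tailed products, a case posed as a problem in that paper, and for lattice, mean-field and regression models: Propositions \ref{prop:local} and \ref{prop:glm}.

We then determine when the value $0.651$ is correct. It is an upper bound for the optimal acceptance probability, and it is attained if and only if the limit of $\Sigma_d$ is deterministic: Theorem \ref{thm:opt}. A very weak Poincar\'e inequality forces $\Sigma_d$ to concentrate: Theorem \ref{thm:poinc}. One might hope that the acceptance formula holds for every smooth, well-conditioned, log-concave target. Proposition \ref{prop:counter} shows that it does not.

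Independence is replaced by the following observation. The leading term of the energy error is a Poisson bracket with the Hamiltonian, so it can be integrated by parts against the Boltzmann distribution. This yields Stein's characterisation of the normal law, with a variance that may be random.

Section \ref{sec:hmc} describes the algorithm and earlier work. Section \ref{sec:limit} states the limit theorem and the targets to which it applies, and Section \ref{sec:opt} deals with tuning. Section \ref{sec:est} contains the estimates for the leapfrog scheme and the verification of the hypotheses. The probabilistic proofs are in Section \ref{sec:proofs}, and Section \ref{sec:concl} lists what remains open.

\section{Hybrid Monte Carlo (HMC)}\label{sec:hmc}

\subsection{Hamiltonian dynamics}
The target is $\Pi(dq)\propto e^{-V(q)}dq$ on $\R^d$, where $V=V_d$ is of class $C^4$ and bounded below. For $x=(q,p)\in\R^{2d}$ put
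\[
H(x)=V(q)+\tfrac12|p|^2,\qquad \mu(dx)\propto e^{-H(x)}dx .
\]
A general constant mass matrix is reduced to this case by a linear change of variables. Unless stated otherwise, $x\sim\mu$ in all expectations.

Let $J(u,v)=(v,-u)$ and let $\{F,K\}=\nabla F\cdot J\nabla K$ be the Poisson bracket. The flow $\varphi_tx=(q(t),p(t))$ of $\dot x=J\nabla H(x)$ preserves $H$, $\mu$ and Poisson brackets. Moreover $\frac{d}{dt}F\circ\varphi_t=\{F,H\}\circ\varphi_t$.

\subsection{The HMC algorithm}
One leapfrog step $x_{n+1}=\psi_h(x_n)$ is
\[
v_n=p_n-\tfrac h2\nabla V(q_n),\qquad q_{n+1}=q_n+hv_n,\qquad p_{n+1}=v_n-\tfrac h2\nabla V(q_{n+1}).
\]
Fix $T>0$ and let $N=\lfloor T/h\rfloor$. From the position $q$, HMC draws $p\sim N(0,I)$, sets $x_0=x=(q,p)$, and moves to $q_N$ with probability
\[
a(x)=1\wedge e^{-\Delta(x)},\qquad \Delta(x)=H(x_N)-H(x).
\]
Otherwise it stays at $q$. The resulting chain is reversible with respect to $\Pi$.

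\subsection{Connection with earlier scaling results}
The theorem of \cite{BPRSS} has been extended to other integrators on iid targets \cite{BS}, and to Gaussian targets with general covariance \cite{CSS}. A recent general theory of one-step proposals \cite{DSZ} covers products of differently scaled factors. Some dependent targets have been handled for the random-walk Metropolis and Langevin algorithms \cite{BR,BPS,PST,YRR}. Sherlock and Roberts \cite{SR} found that $0.234$ is an upper bound for the optimal acceptance rate of the random walk on spherical targets. Theorem \ref{thm:opt} is an analogue of their result.

A second line of work gives mixing bounds of order $d^{1/4}$, up to logarithms, for Metropolised Hamiltonian methods \cite{CGJ,ZAC,Ob}. These assume isoperimetry or convexity, together with a Hessian that is Lipschitz in the Frobenius norm. They bound the acceptance probability from below but do not identify its limit. The target of Proposition \ref{prop:counter} satisfies those assumptions.

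We use several known ideas. The modified Hamiltonian is classical \cite{HLW}, and its Poisson brackets are used for tuning in \cite{CKS}. The comparison of the law of the leapfrog iterates with $\mu$ is central in \cite{CGJ}. Delocalisation of the discretisation error is studied for unadjusted samplers in \cite{CCNW}. Our interpolation argument follows the proofs of mixed normal limits for Skorokhod integrals in \cite{NNP}, and the proof of Proposition \ref{prop:glm} is a leave-one-out (cavity) argument.

\section{Hybrid Monte Carlo in the limit $d\to\infty$}\label{sec:limit}

\subsection{HMC for dependent targets}
Throughout, $h$ is given by \eqref{eq:scale} with $l$ in a fixed compact subset of $(0,\infty)$, and $d$ is large. We write $|\cdot|$ for the Euclidean norm and for the associated operator norm. The notations $F\lesssim b$ and $F=\tO(b)$ both mean $|F|\le d^{o(1)}b$. The factor $d^{o(1)}$ is deterministic and uniform in $l$ and in the time variables. A quantity is \emph{negligible} if it is $\mathcal O(d^{-k})$ for every $k$, and a set is negligible if its probability is. We regard $D^3V[u]$ and $D^4V[u,v]$ as symmetric matrices.

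\begin{assum}\label{ass}
There are a norm $\|\cdot\|$ on $\R^d$, a set $\G\subset\R^d$, and numbers $B=d^{o(1)}$ and $1\le L=o(\log^2d)$, all depending on $d$, such that:
\begin{itemize}
\item[(i)] $|u|\le\sqrt d\,\|u\|$ for all $u$, and $\E\|p\|\le B$;
\item[(ii)] $\Pi(\G^c)$ is negligible, and $\|\nabla V\|\le B$ on $\G$;
\item[(iii)] on the set $\G^+$ of points within $\|\cdot\|$-distance $d^{-1/5}$ of $\G$,
\[
|D^2V|\le L,\qquad |D^3V[u]|\le B\|u\|,\qquad |D^4V[u,v]|\le B\|u\|\,\|v\| .
\]
\end{itemize}
\end{assum}

The main example of $\|\cdot\|$ is the maximum norm. On $\R^{2d}$ we set $\|(u,v)\|=\max(\|u\|,\|v\|)$.

\subsection{Energy increments}
The leapfrog scheme nearly conserves $H+h^2G$, where
\[
G(q,p)=\tfrac1{12}\,p\cdot D^2V(q)p-\tfrac1{24}|\nabla V(q)|^2 .
\]
Its local error is $h^3Y$ to leading order, where
\[
Y=J\nabla G=\Big(\tfrac16D^2V\,p,\ \tfrac1{12}\big(D^2V\,\nabla V-D^3V[p]p\big)\Big).
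\]
The vector $Y$ typically has length of order $\sqrt d$. The next condition asks that the flow does not concentrate it in a few directions.

\begin{cond}\label{cond}
Outside a negligible set, $\sup_{|t|\le T}\|D\varphi_t(x)Y(x)\|\lesssim1$.
\end{cond}

Put
\begin{equation}\label{eq:K}
G_t=G\circ\varphi_t,\qquad K_t=\int_0^tG_s\,ds,\qquad \alpha_t=G-G_t=\{H,K_t\}.
\end{equation}
In fixed dimension $h^2\alpha_T$ is the leading term of $\Delta$, so $\alpha_T$ is the function called $\alpha$ in \cite{BPRSS}. The constant $\Sigma$ of that paper is replaced by the random variable
\[
\Sigma_d(x)=\max\Big(0,\ \frac2d\int_0^T\{G,G_t\}(x)\,dt\Big),
\]
which does not depend on $l$.

\subsection{Expected acceptance probability}

\begin{thm}\label{thm:main}
Let Assumptions \ref{ass} and Condition \ref{cond} hold, and let $Z\sim N(0,1)$ be independent of $x\sim\mu$. Then, uniformly over $1$-Lipschitz functions $f:\R\to[-1,1]$,
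\[
\E\,[f(\Delta)]=\E\,\big[f\big(l^2\sqrt{\Sigma_d}\,Z+\tfrac12l^4\Sigma_d\big)\big]+\tO(d^{-1/8}).
\]
In particular,
\[
\E\,[a(x)]=\E\,\big[2\Phi(-l^2\sqrt{\Sigma_d}/2)\big]+\tO(d^{-1/8}).
\]
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

\subsection{Targets covered by the theorem}
Condition \ref{cond} is automatic when the force is smooth as a map of the normed space $(\R^d,\|\cdot\|)$ into itself.

\begin{prop}\label{prop:norm}
Suppose that Assumptions \ref{ass}(i),(ii) hold and that on $\G^+$
\[
\|D^2Vu\|\le L\|u\|,\quad \|D^3V[u]v\|\le B\|u\|\|v\|,\quad \|D^4V[u,v]w\|\le B\|u\|\|v\|\|w\| .
\]
Then Assumption \ref{ass}(iii) and Condition \ref{cond} hold.
\end{prop}

Below, $C$ denotes constants that do not depend on $d$.

\begin{prop}\label{prop:local}
The hypotheses of Theorem \ref{thm:main} hold in each of these cases.
\begin{itemize}
\item[(a)] For all $q$ and $i$,
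$\sum_j|\partial_{ij}V|+\sum_{j,k}|\partial_{ijk}V|+\sum_{j,k,r}|\partial_{ijkr}V|\le C$.
\item[(b)] $V=\sum_{i=1}^{d/m}U(q_i)$ for a fixed $U:\R^m\to[1,\infty)$ such that $\int e^{-U/2}<\infty$, $|D^2U|\le CU^\beta$ with $0<\beta<2$, and $|D^kU|\le CU^C$ for $k=1,3,4$.
\item[(c)] $V=\lambda\sum_iq_i^4+\sum_{i,j}c_{ij}q_iq_j$, with $\lambda>0$ fixed, $c_{ij}=c_{ji}$ and $\max_i\sum_j|c_{ij}|\le C$.
\end{itemize}
For a product of copies of a fixed density on $\R^m$ satisfying {\rm(a)} or {\rm(b)}, $\Sigma_d$ converges in probability to $\Sigma/m$, where $\Sigma=\E\,[\alpha_T^2]$ is computed for one factor.
\end{prop}

Case (a) contains the products that satisfy Assumptions 5.1 of \cite{BPRSS}. For these we recover Theorem 3.6 of that paper, whose $d$ is our $d/m$. Case (a) also contains graphical models of bounded degree and mean-field potentials $\sum_iU(q_i)+d^{-1}\sum_{i,j}W(q_i,q_j)$, when the terms have bounded derivatives of orders two to four. Case (b) allows tails as light as $\exp(-|q|^{2k})$ or $\exp(-e^{|q|^2})$. Case (c) is the $\phi^4$ model, with couplings of any sign and any fixed strength.

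In the next example every coordinate interacts with every other one.

\begin{prop}\label{prop:glm}
Let $V(q)=\frac12|q|^2+\sum_{k=1}^nU_k(b_k\cdot q)$ with $n\le Cd$. Suppose that the random pairs $(b_k,U_k)$ are independent, that $b_k\sim N(0,I/d)$, and that $|U_k^{(j)}|\le C$ for $1\le j\le4$. Then almost surely the hypotheses of Theorem \ref{thm:main} hold. If the $U_k$ are convex, there is $T_0>0$ such that, for $T\le T_0$, almost surely $d^{-1}\E\,[\alpha_T^2]$ eventually stays in a compact subset of $(0,\infty)$.
\end{prop}

Here $U_k$ may depend on $b_k$. Logistic regression is the case $U_k(t)=\log(1+e^{-y_kt})$ with labels $y_k=\pm1$. The three propositions are proved in Section \ref{sec:verify}.

\subsection{A target for which the limit law fails}
Fix $W_0\in C_c^\infty(\R)$ with $W_0(z)=z^2/2$ on $[-1,1]$. Let $W=\kappa W_0$ with $\kappa>0$ small, and put
\begin{equation}\label{eq:radial}
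V(q)=\tfrac12|q|^2+W(|q|-\sqrt d).
\end{equation}
For large $d$ we have $\frac12I\preceq D^2V\preceq2I$. Each higher derivative is bounded in Euclidean operator norm, and $D^2V$ is Lipschitz in the Frobenius norm, uniformly in $d$.

\begin{prop}\label{prop:counter}
For the potential \eqref{eq:radial}, $T=\pi$ and every $l>0$, the energy error converges in law to a bounded random variable that is not almost surely zero. The limit $a(l)$ of $\E\,[a(x)]$ satisfies $a(l)<1$ for every $l$, and $\liminf_{l\to\infty}a(l)>0$.
\end{prop}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

A mixture of the laws $N(s/2,s)$ is either the point mass at zero or has unbounded support. So the conclusion of Theorem \ref{thm:main} fails for this target, whatever random variable is put in place of $\Sigma_d$. Also $a(l)$ is not of the form $2\Phi(-l^2\sqrt\Sigma/2)$ for any constant $\Sigma$.

\section{Optimal tuning of HMC}\label{sec:opt}

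\subsection{Asymptotically optimal acceptance probability}
A proposal costs about $Td^{1/4}/l$ gradient evaluations. As in \cite{BPRSS}, we therefore maximise $\mathrm{eff}(l)=l\,a(l)$, where $a(l)$ is the limiting acceptance probability. Let $y^*$ be the positive solution of $\Phi(-y)=2y\Phi'(y)$ and put $a^*=2\Phi(-y^*)$. To three decimal places, $a^*=0.651$.

\begin{thm}\label{thm:opt}
Under the hypotheses of Theorem \ref{thm:main}, suppose that $\Sigma_d$ converges in law, possibly along a subsequence, to a finite random variable $\Sigma_\infty$. Then $\E\,[a(x)]\to a(l)=\E\,[2\Phi(-l^2\sqrt{\Sigma_\infty}/2)]$. At every critical point $l_{opt}$ of $\mathrm{eff}$, and in particular at every maximiser,
\[
a(l_{opt})\le a^* ,
\]
with equality if and only if $\Sigma_\infty$ is almost surely constant.
\end{thm}
\begin{proof}
The limit follows from Theorem \ref{thm:main}. Put $y=l^2\sqrt{\Sigma_\infty}/2$ and $w=\Phi(-y)\in(0,\frac12]$, and define $g$ by $g(w)=y\Phi'(y)$. Then $\mathrm{eff}'(l)=2\,\E\,[w-2g(w)]$. Since $g'(w)=y^2-1$, the function $g$ is strictly concave, with $g(0+)=g(\frac12)=0$ and $g'(0+)=\infty$. Hence $2g(w)-w$ is positive for $w<a^*/2$ and negative for $w>a^*/2$. At a critical point, Jensen's inequality gives $\E w=2\,\E g(w)\le2g(\E w)$. So $2\,\E w\le a^*$, with equality if and only if $w$ is constant.
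\end{proof}

\begin{exam}\rm
The inequality can be strict. Let $\Pi$ be the equal mixture of $N(-10\cdot\mathbf 1,I)$ and $N(10\cdot\mathbf 1,I/4)$, and let $T=1$. Take $\|u\|=|u|/\sqrt d$, and let $\G$ be the union of the balls of radius $2\sqrt d$ about the two means. Near each ball, $V$ is quadratic up to an error that is exponentially small in $C^4$, so Proposition \ref{prop:norm} applies. By the product case, $\Sigma_\infty$ takes the two values $\omega^4\sin^2(\omega)/16$, $\omega=1,2$, with equal probability.
\end{exam}

\begin{thm}\label{thm:poinc}
Under the hypotheses of Theorem \ref{thm:main}, suppose that for some $\epsilon\in(0,1)$ and all Lipschitz $F$,
\begin{equation}\label{eq:PI}
\mathrm{Var}_\Pi F\le d^{1-\epsilon}\,\E_\Pi|\nabla F|^2 .
\end{equation}
Then there are numbers $\bar\Sigma_d$ such that $\Sigma_d-\bar\Sigma_d\to0$ in probability and
\[
\E\,[a(x)]=2\Phi\big(-l^2\bar\Sigma_d^{1/2}/2\big)+\tO(d^{-1/8}+d^{-\epsilon/4}).
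\]
If $\E\,[G^4]\le d^C$, one may take $\bar\Sigma_d=d^{-1}\E\,[\alpha_T^2]$. If $\bar\Sigma_d$ stays in a compact subset of $(0,\infty)$, then the acceptance probability that maximises $l\,\E\,[a(x)]$, over a sufficiently large compact interval of $l$, tends to $a^*$.
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

Inequality \eqref{eq:PI} holds with constant $1$ when $D^2V\succeq I$. Thus $0.651$ is optimal for logistic regression as in Proposition \ref{prop:glm}, for every $T\le T_0$. Some non-degeneracy of $\bar\Sigma_d$ is needed even in the iid case, since it vanishes for the standard Gaussian with $T=\pi$.

The hypothesis \eqref{eq:PI} is mild. By invariance of $\mu$ we have $\E\,[(F(q(T))-F(q))^2]\le T^2\,\E|\nabla F|^2$. So \eqref{eq:PI} holds whenever HMC with exact integration has relaxation time at most $d^{1-2\epsilon}$.

\subsection{Squared jumping distance}
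Let $q^0,q^1$ be consecutive states of the stationary chain, and put $C_d(x)=d^{-1}|q(T)-q|^2$.

\begin{thm}\label{thm:sjd}
Under the hypotheses of Theorem \ref{thm:main}, suppose that $\E|q|^4\le d^C$. Then
\[
d^{-1}\E|q^1-q^0|^2=\E\,\big[C_d\cdot2\Phi(-l^2\sqrt{\Sigma_d}/2)\big]+\tO(d^{-1/8}).
\]
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

The variables $C_d$ are bounded in $L^2$. If $\Sigma_d$ converges to a positive constant, the right-hand side is therefore $\E\,[C_d]\,a(l)+o(1)$. The squared jump per gradient evaluation is then proportional to $\mathrm{eff}(l)$, and leads again to $a^*$.

\section{Estimates for the leapfrog algorithm}\label{sec:est}

We use repeatedly that $h^2\sqrt d=l^2$.

\subsection{Preliminaries}
Since $\E|b\cdot p|=\sqrt{2/\pi}\,|b|$, Assumption \ref{ass}(i) gives, by duality,
\begin{equation}\label{eq:norms}
\|u\|\le\sqrt{\pi/2}\,B\,|u| .
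\end{equation}
Call $(q,p)$ \emph{regular} if $q$ is within $\|\cdot\|$-distance $\tO(d^{-1/4})$ of $\G$ and $\|p\|+\|\nabla V(q)\|\lesssim1$. The implied factors will be enlarged only a bounded number of times. By \eqref{eq:norms} and the bound on $D^2V$,
\begin{equation}\label{eq:pert}
y\text{ regular},\quad |u|\lesssim1,\quad \|u\|\lesssim d^{-1/4}\quad\Longrightarrow\quad y+u\text{ regular}.
\end{equation}
Put $F_0=p\cdot\nabla V$ and $\Gamma=\{F_0,H\}=p\cdot D^2Vp-|\nabla V|^2$. At regular points,
\begin{equation}\label{eq:reg}
|G|+|\Gamma|\lesssim d,\qquad |\nabla H|+|\nabla G|+|\nabla F_0|+|\nabla\Gamma|\lesssim\sqrt d,\qquad |D^2G|\lesssim1 .
\end{equation}
For the last bound, note that the blocks of $D^2G$ are $\frac16D^2V$, $\frac16D^3V[p]$ and $\frac1{12}\big(D^4V[p,p]-D^3V[\nabla V]-(D^2V)^2\big)$.

Let $\A=JD^2H$ and consider the linearised equation $\dot\zeta=\A(\varphi_tx)\zeta$. While $q(t)\in\G^+$, the norm $|\zeta|_L=(L|\zeta_q|^2+|\zeta_p|^2)^{1/2}$ grows at exponential rate at most $\sqrt L$. As $e^{T\sqrt L}=d^{o(1)}$, the solution operators are $\tO(1)$ in Euclidean norm. Let
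\[
Y_{s,t}(x)=D\varphi_{t-s}(\varphi_sx)\,Y(\varphi_sx)
\]
be the value at time $t$ of the solution that equals $Y(\varphi_sx)$ at time $s$. Since the flow is symplectic,
\begin{equation}\label{eq:Yst}
Y_{s,t}=D\varphi_t\,J\nabla G_s .
\end{equation}

\begin{lem}\label{lem:good}
Under Assumptions \ref{ass}, outside a negligible set, $\varphi_tx$ is regular for all $|t|\le T$. Suppose that Condition \ref{cond} also holds. Then there is a set $\Omega$ with negligible complement whose closed Euclidean $d^{-1}$-neighbourhood $\Omega'$ has the following property. For $x\in\Omega'$ and $s,t\in[0,T]$, the point $\varphi_tx$ is regular and
\begin{equation}\label{eq:good}
\|Y_{s,t}\|\lesssim1,\qquad |\nabla G_t|\lesssim\sqrt d,\qquad |D^2G_t|\lesssim1 .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:norms} and Gaussian concentration, $\|p\|\le B(1+\log d)$ outside a negligible set. Invariance of $\mu$ and a union bound show that, outside a negligible set, $q(t)\in\G$ and $\|p(t)\|\lesssim1$ at all the grid times $t\in d^{-1}\mathbb Z\cap[-T,T]$. While $q(t)\in\G^+$ the Euclidean speed is $\tO(\sqrt d)$. So between grid times the trajectory moves by $\tO(d^{-1/2})$, and it stays regular by \eqref{eq:pert}.

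In the same way, Condition \ref{cond} gives $\|Y_{s,t}\|\lesssim1$ for all grid times $s\in[0,T]$ and all $t\in[0,T]$, outside a negligible set. Let $\Omega$ be the set on which all these bounds hold. We have $\partial_sY_{s,t}=D\varphi_{t-s}\,(DY\,J\nabla H-\A Y)$, evaluated at $\varphi_sx$. This is $\tO(\sqrt d)$ by \eqref{eq:reg}, so the bound extends to all $s$.

Now move $x\in\Omega$ by at most $1/d$. By Gronwall's lemma the trajectory moves by $\tO(1/d)$, and it remains regular. The values of $\A$ and $Y$ along it change by $\tO(1/d)$. Hence $Y_{s,t}$ changes by $\tO(d^{-1/2})$, which proves the first bound on $\Omega'$. The second bound follows from $J\nabla G_t=Y_{t,0}$.

For the third, differentiate $s\mapsto Y_{t,s}$ with respect to $x$ in a direction $w$. The derivative solves the linearised equation with value $JD^2G\,D\varphi_tw$ at $s=t$ and with forcing term $\big(0,-D^3V[(Y_{t,s})_q](D\varphi_sw)_q\big)$. Both are $\tO(|w|)$, by \eqref{eq:reg} and the first bound. So the value at $s=0$, which is $JD^2G_t\,w$, is $\tO(|w|)$.
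\end{proof}

\subsection{Estimates for the global error}
Put $t_n=nh$ and $e(t)=\int_0^tY_{s,t}\,ds$.

\begin{prop}\label{prop:global}
For $x\in\Omega$ and $n\le N$,
\[
|x_n-\varphi_{t_n}x-h^2e(t_n)|\lesssim d^{-1/4}.
\]
Consequently $|x_n-\varphi_{t_n}x|\lesssim1$, and the segment joining these two points consists of regular points.
\end{prop}
\begin{proof}
Write $g=\nabla V$. Along the exact trajectory,
\begin{gather*}
\dddot q=-D^2Vp,\qquad \ddddot q=\dddot p=D^2Vg-D^3V[p]p,\\
\ddddot p=(D^2V)^2p+3D^3V[p]g-D^4V[p,p]p,
\end{gather*}
and all of these are $\tO(\sqrt d)$. A leapfrog step from a regular point moves $q$ by $u=hp-\frac{h^2}2g$, and $\|u\|\lesssim h$. The second order Taylor expansion of $\nabla V(q+u)$ therefore has remainder $\tO(\|u\|^2|u|)=\tO(h^3\sqrt d)$. It follows that the new momentum is
\[
p-hg-\tfrac{h^2}2D^2Vp+\tfrac{h^3}4\big(D^2Vg-D^3V[p]p\big)+\tO(h^4\sqrt d).
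\]
Comparison with the Taylor expansion of the flow gives
\begin{equation}\label{eq:localerr}
\psi_h(\varphi_{t_n}x)=\varphi_{t_{n+1}}x+h^3Y(\varphi_{t_n}x)+\tO(h^4\sqrt d).
\end{equation}

Let $z_n=\varphi_{t_n}x+h^2e(t_n)$. By \eqref{eq:good}, $\|e\|\lesssim1$ and $|e|\lesssim\sqrt d$. So the segment from $\varphi_{t_n}x$ to $z_n$ is regular. On this segment $D\psi_h=I+h\A(\varphi_{t_n}x)+\tO(h^2)$, because $D\psi_h$ involves $D^2V$ only at points within $\|\cdot\|$-distance $\tO(h)$ of $q(t_n)$. Also $\dot e=\A e+Y$ and $|\ddot e|\lesssim\sqrt d$. Together with \eqref{eq:localerr}, this yields
\[
\psi_h(z_n)=z_{n+1}+\tO(h^4\sqrt d).
\]

On the Euclidean ball of radius $d^{-2/9}$ about $z_n$, the map $\psi_h$ evaluates the force only in $\G^+$. Being a composition of three shears, it is $e^{2h\sqrt L}$-Lipschitz there for the norm $|\cdot|_L$. As long as the iterates stay in these balls, we obtain
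\[
|x_n-z_n|\le\sqrt L\,e^{2T\sqrt L}\,N\cdot\tO(h^4\sqrt d)\lesssim d^{-1/4}.
\]
This is smaller than $d^{-2/9}$, so by induction they do stay there. The last assertion follows from \eqref{eq:norms} and \eqref{eq:pert}.
\end{proof}

\subsection{The modified energy over one step}
Let $\widetilde H=H+h^2G$ and $m_n=q_n+\frac h2v_n$. We express the increment of $\widetilde H$ in the midpoint variables:
\[
\widetilde H(x_{n+1})-\widetilde H(x_n)=r(m_n,v_n).
\]
By Proposition \ref{prop:global}, for $x\in\Omega$ we have $(m_n,v_n)\in\mathcal M\times\mathcal B$. Here $\mathcal M$ is a $\|\cdot\|$-neighbourhood of $\G$ of radius $\tO(h)$, and $\mathcal B$ is a closed $\|\cdot\|$-ball of radius $\tO(1)$ about the origin.

\begin{lem}\label{lem:r}
The function $r(m,v)$ is odd in $v$. On $\mathcal M\times\mathcal B$ we have $|\nabla_vr|\le\Lambda$ for some $\Lambda\lesssim h^4\sqrt d$, and hence $|r|\lesssim1$.
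\end{lem}
\begin{proof}
Put $w=hv/2$ and $\beta=|\nabla V|^2$. The two ends of the step are the points $\big(m\pm w,\ v\mp\frac h2\nabla V(m\pm w)\big)$. Substitution shows that $\widetilde H$ equals $\frac12|v|^2+\mathcal E(\pm w)$ at these points, where
\[
\mathcal E(w)=\big(V-\nabla V\cdot w+\tfrac13w\cdot D^2Vw\big)+\tfrac{h^2}{12}\big(\beta-\nabla\beta\cdot w\big)+\tfrac{h^4}{48}\,g\cdot D^2Vg .
\]
Here $g=\nabla V$, and all functions are evaluated at $m+w$. Thus $r=\mathcal E(w)-\mathcal E(-w)$ is odd, and $\nabla_vr=\frac h2\big(\nabla\mathcal E(w)+\nabla\mathcal E(-w)\big)$.

We have $\|w\|\lesssim h$ and $|w|\lesssim h\sqrt d$. Comparing $m\pm w$ with a nearby point of $\G$ gives $|g|\lesssim\sqrt d$ and, by \eqref{eq:norms}, $\|g\|\lesssim h\sqrt d$. The gradients of the three terms of $\mathcal E$ are
\[
\tfrac13\big(D^3V[w]w-D^2Vw\big),\quad -\tfrac{h^2}6\big((D^2V)^2w+D^3V[w]g\big),\quad \tfrac{h^4}{48}\big(D^3V[g]g+2(D^2V)^2g\big).
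\]
The last two are $\tO(h^3\sqrt d)$. The values of the first at $w$ and at $-w$ add up to
\[
\frac13\int_{-1}^1\Big(\frac{D^3V(m+w)+D^3V(m-w)}2-D^3V(m+\theta w)\Big)[w]w\,d\theta ,
\]
which is $\tO(\|w\|^2|w|)=\tO(h^3\sqrt d)$. This proves the bound on $\nabla_vr$. Finally $r(m,0)=0$ and $|v|\lesssim\sqrt d$.
\end{proof}

\subsection{Verification of the hypotheses}\label{sec:verify}
We use a known bound on the force (see \cite{Ne}). If $|D^2V|\le L$ on all of $\R^d$, then
\begin{equation}\label{eq:subg}
\E\,e^{\theta\cdot\nabla V}\le e^{L|\theta|^2/2}\qquad(\theta\in\R^d).
\end{equation}
Indeed $1=\E\,e^{V(q)-V(q-\theta)}\ge\E\,e^{\theta\cdot\nabla V-L|\theta|^2/2}$.

\begin{proof}[Proof of Proposition \ref{prop:norm}]
The Euclidean operator norm of a symmetric matrix is its spectral radius, which is at most any other operator norm. This gives (iii). By the first part of Lemma \ref{lem:good}, outside a negligible set the trajectory is regular, and then $\|Y(x)\|\lesssim1$. Along the trajectory, the quantity $\max(\sqrt L\|\zeta_q\|,\|\zeta_p\|)$ grows at exponential rate at most $\sqrt L$ under the linearised equation. Condition \ref{cond} follows.
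\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We apply Proposition \ref{prop:norm} with the maximum norm, for which (i) holds.

In case (a) take $\G=\{\|\nabla V\|\le\log d\}$ and use \eqref{eq:subg}.

In case (b) take $\G=\{\max_iU(q_i)\le\log^\gamma d\}$ with $1<\gamma<2/\beta$. Its complement is negligible by Markov's inequality for $e^{U/2}$. The bound on $\nabla U$ gives $U(q_i)\le2\log^\gamma d$ on $\G^+$. So $L=\mathcal O(\log^{\beta\gamma}d)$ and $B$ is polylogarithmic.

In case (c) let $k\ge4$ be even and let $\nu=\max_i(\E q_i^k)^{1/k}$. Integration by parts gives $\E\,[q_i^{k-3}\partial_iV]=(k-3)\,\E\,[q_i^{k-4}]$. At the maximising $i$, H\"older's inequality then gives $4\lambda\nu^k\le2C\nu^{k-2}+k\nu^{k-4}$, so $\nu=\mathcal O(k^{1/4})$. Taking $k$ to be a small multiple of $\log^2d$ shows that $\G=\{\|q\|\le\sqrt{\log d}\}$ has negligible complement. On $\G^+$ we may take $L=\mathcal O(\log d)$ and $B$ polylogarithmic.

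For a product, $\{G,K_T\}$ is a sum of $d/m$ iid terms. For one factor, $G$ and $\nabla G_t$ have all moments. In case (a) this follows from \eqref{eq:subg} and $|D\varphi_t|\le C$. In case (b) it follows from $|D\varphi_t|\le C\exp(CH^{\beta/2})$. By the law of large numbers, $\Sigma_d$ converges in $L^2$ to a constant. Equation \eqref{eq:mean} below identifies the constant as $\lim d^{-1}\E\,[\alpha_T^2]$. This is $\Sigma/m$, because $\alpha_T$ is a sum of centred iid terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:glm}]
Let $\mathsf X$ be the matrix with rows $b_k$, and put
\[
\|u\|=\max\big(d^{-1/2}|u|,\ \max_k|b_k\cdot u|\big).
\]
We first work under the joint law of the data and $x$. By the standard bound for Gaussian matrices, $|\mathsf X|\le C$ outside a negligible event, which we discard. Each of $D^2V-I$, $D^3V[u]$ and $D^4V[u,v]$ has the form $\mathsf X^\top D\,\mathsf X$ with $D$ diagonal. So (iii) holds on all of $\R^d$ with constants in place of $L$ and $B$. Assumption (i) holds by a union bound. By \eqref{eq:subg}, (ii) holds with $\G=\{\|\nabla V\|\le\log d\}$.

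Let a superscript $k$ refer to the potential with the $k$-th term removed. Put $\zeta(t)=D\varphi_t(x)Y(x)$ and $\zeta^k(t)=D\varphi^k_t(x)Y^k(x)$, for $|t|\le T$. The two forces differ by a bounded vector, so $|\varphi_tx-\varphi_t^kx|\le C$. For regular $x$, the formula for $Y$ gives $|Y-Y^k|\lesssim1$, and so $|\zeta|+|\zeta^k|\lesssim\sqrt d$. Moreover
\[
\big|\big(D^2V(q(t))-D^2V^k(q^k(t))\big)\zeta_q\big|\le C|b_k\cdot\zeta_q|+C\|\zeta_q\|\,|q(t)-q^k(t)|\le C\|\zeta\| .
\]
Subtracting the two linearised equations, we get
\begin{equation}\label{eq:cavity}
|\zeta(t)-\zeta^k(t)|\le\tO(1)+C\,\Big|\int_0^t\|\zeta(s)\|\,ds\Big| .
\end{equation}

Suppose for a moment that $x\sim\mu^k$. Then $\zeta^k$ is independent of $b_k$. So, outside a negligible event, both components $z$ of $\zeta^k(t)$ satisfy $|b_k\cdot z|\le d^{-1/2}|z|\log d$ at all times $t\in d^{-1}\mathbb Z\cap[-T,T]$. We claim that this event is also negligible when $x\sim\mu$. By Jensen's inequality,
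\[
\frac{d\mu}{d\mu^k}\le e^{C|b_k\cdot q|}\int e^{C|b_k\cdot q'|}\,\Pi^k(dq').
\]
Condition on the other data, with $|\mathsf X^k|\le C$. The second moment of this density, over $(b_k,U_k)$ and $x\sim\mu^k$, is at most $2\int e^{8C^2|q|^2/d}\,\Pi^k(dq)$. Now $|q|\le|\nabla V^k|+C\sqrt d$. Averaging \eqref{eq:subg} over $\theta\sim N(0,2cI/d)$ gives $\int e^{c|\nabla V^k|^2/d}d\Pi^k\le(1-2cL/d)^{-d/2}$ for each fixed $c$. The second moment is therefore bounded, and the claim follows from the Cauchy--Schwarz inequality.

Since $|\dot\zeta^k|\lesssim\sqrt d$, outside a negligible event we have $|b_k\cdot z|\lesssim1$ for all $k$ and all $|t|\le T$. With \eqref{eq:cavity}, this gives $\|\zeta(t)\|\le\tO(1)+C|\int_0^t\|\zeta\||$. Gronwall's lemma yields $\|\zeta(t)\|\lesssim1$. Markov's inequality and the Borel--Cantelli lemma now give Condition \ref{cond} for almost all data.

Finally let the $U_k$ be convex, fix the data, and take $t\le T\le1$. Here $\|\cdot\|_2$ is the norm of $L^2(\mu)$. All the functions below have polynomial growth, so $\E\,[F\{H,K\}]=\E\,\{F,K\}$ by integration by parts. Since $|D^3V[p]p|^2\le C\sum_k(b_k\cdot p)^4$, the $L^2$ norms of $F_0$, $\nabla F_0$, $\nabla\Gamma$ and $\nabla G_t$ are at most $C\sqrt d$. It follows that $\|\Gamma\|_2^2=\E\,\{F_0,\Gamma\}\le Cd$ and $\|\alpha_t\|_2^2=\E\,\{\alpha_t,K_t\}\le Ctd$. With $g=\nabla V$, we have $\E\,[g\cdot D^2Vg]=\E\,[\mathrm{div}(D^2Vg)]$, and this gives
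\[
\E\,[G\Gamma]=\E\,\{F_0,G\}=\tfrac14\,\E\,\mathrm{tr}\big((D^2V)^2\big)\ge d/4 .
\]
Therefore
\[
\E\,[\alpha_TF_0]=\int_0^T\E\,\{F_0,G_t\}\,dt=\int_0^T\E\,[(G-\alpha_t)\Gamma]\,dt\ge\big(T/4-CT^{3/2}\big)d .
\]
For small $T$, the Cauchy--Schwarz inequality gives $\|\alpha_T\|_2^2\ge T^2d/C$.
\end{proof}

\section{Proofs of probabilistic results}\label{sec:proofs}

Let $\chi(x)=\max\big(0,1-d\cdot\mathrm{dist}(x,\Omega)\big)$, with the Euclidean distance. This function equals $1$ on $\Omega$ and vanishes off $\Omega'$. Its gradient is bounded by $d$ and vanishes almost everywhere on $\Omega$. We write $[F]_2=(\E\,[\chi F^2])^{1/2}$.

\begin{lem}\label{lem:ibp}
Let $K$ be of class $C^1$ and let $F$ be locally Lipschitz. Suppose that $F$, $\nabla F$ and $\nabla K$ are bounded by $d^C$ on $\Omega'$. Then $\E\,[\chi F\{H,K\}]-\E\,[\chi\{F,K\}]$ is negligible.
\end{lem}
\begin{proof}
The field $J\nabla K$ is divergence free in the sense of distributions. Test it against $\chi Fe^{-H}$. This is legitimate, after a cut-off at infinity, because $\chi Fe^{-H}J\nabla K$ and $\nabla(\chi Fe^{-H})\cdot J\nabla K$ are integrable. The difference in the statement is thus equal to $\E\,[F\{\chi,K\}]$. The integrand is polynomially bounded and vanishes almost everywhere on $\Omega$.
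\end{proof}

For $t\in[0,T]$ define
\[
\sigma_t=\tfrac2d\{G,K_t\},\qquad \tilde\sigma_t=-\tfrac2d\{G_t,K_t\},\qquad S_t=\tfrac1d\{\alpha_t,K_t\}=\tfrac12(\sigma_t+\tilde\sigma_t).
\]
Superscripts $\pm$ denote positive and negative parts, so that $\Sigma_d=\sigma_T^+$. By \eqref{eq:good}, on $\Omega'$ each bracket $d^{-1}\{G_s,G_t\}$ is $\tO(1)$ and has gradient $\tO(d^{-1/2})$. The same is then true of $\sigma_t$, $\tilde\sigma_t$ and $S_t$.

\begin{lem}\label{lem:mom}
For $t\in[0,T]$ we have $[\alpha_t]_2+[\Gamma]_2\lesssim\sqrt d$. For $t\in[T-h,T]$, each of $S_t$, $S_t^+$ and $\tilde\sigma_t$ is within $\tO(d^{-1/4})$ of $\Sigma_d$ in the seminorm $[\cdot]_2$. In particular,
\begin{equation}\label{eq:mean}
\E\,[\chi\Sigma_d]=d^{-1}\E\,[\chi\alpha_T^2]+\tO(d^{-1/4}).
\end{equation}
\end{lem}
\begin{proof}
If $F=\pm\{H,K\}$, Lemma \ref{lem:ibp} gives $[F]_2^2\le\sup_{\Omega'}|\nabla F||\nabla K|$ up to a negligible term. Applied to $\alpha_t=\{H,K_t\}$ and $\Gamma=-\{H,F_0\}$, this proves the first claim.

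Next, $\{G_s,G_{s'}\}\circ\varphi_u=\{G_{s+u},G_{s'+u}\}$. Differentiate at $u=0$ and integrate over the triangle $0<s<s'<t$. This gives
\[
\tilde\sigma_t-\sigma_t=\{I_t,H\},\qquad I_t=\frac2d\iint_{0<s<s'<t}\{G_s,G_{s'}\}\,ds\,ds' .
\]
Both $\tilde\sigma_t-\sigma_t$ and $I_t$ have gradient $\tO(d^{-1/2})$ on $\Omega'$. So $[\tilde\sigma_t-\sigma_t]_2\lesssim d^{-1/2}$.

Now apply Lemma \ref{lem:ibp} with $F=\alpha_tS_t^-$ and $K=K_t$. Up to a negligible term,
\[
0\le d^{-1}\E\,[\chi\alpha_t^2S_t^-]=-[S_t^-]_2^2+d^{-1}\E\,\big[\chi\,\alpha_t\{S_t^-,K_t\}\big].
\]
Since $\{S_t^-,K_t\}\lesssim1$ on $\Omega'$, we get $[S_t^-]_2^2\lesssim d^{-1/2}$. Finally, $\sigma_t-\sigma_T\lesssim h$ on $\Omega'$ when $t\in[T-h,T]$. These three estimates give the second claim. Equation \eqref{eq:mean} follows from Lemma \ref{lem:ibp} with $F=\alpha_T$.
\end{proof}

Put $\tau=Nh\in[T-h,T]$.

\begin{prop}\label{prop:exp}
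Outside a set of probability $\tO(d^{-1/4})$,
\[
\Delta=h^2\alpha_\tau+\tfrac12l^4\tilde\sigma_\tau+\tO(d^{-1/8}).
\]
\end{prop}
\begin{proof}
Let $x\in\Omega$ and write $y_n=(m_n,v_n)$. Then
\[
\Delta=h^2\big(G(x)-G(x_N)\big)+R,\qquad R=\sum_{n<N}r(y_n).
\]
By \eqref{eq:Yst}, $\nabla G(\varphi_\tau x)\cdot e(\tau)=\{G_\tau,K_\tau\}$. Proposition \ref{prop:global} and \eqref{eq:reg} therefore give
\[
G(x_N)=G_\tau+h^2\{G_\tau,K_\tau\}+\tO(d^{1/4}).
\]
So $\Delta=h^2\alpha_\tau+\frac12l^4\tilde\sigma_\tau+R+\tO(d^{-1/4})$. It remains to bound $R$.

We first bound the energy at the midpoints. Lemma \ref{lem:r} gives $\widetilde H(x_n)-\widetilde H(x)\lesssim1/h$. Taylor's formula gives $H(y_n)-H(x_n)=\frac{h^2}8\Gamma(x_n)+\tO(h^3d)$. Replacing $x_n$ by $\varphi_{t_n}x$ changes $h^2G$ and $h^2\Gamma$ by $\tO(1)$. Hence
\[
H(y_n)-H(x)=h^2\alpha_{t_n}+\tfrac{h^2}8\,\Gamma\circ\varphi_{t_n}+\tO(d^{1/4}).
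\]
By Lemma \ref{lem:mom}, invariance of $\mu$ and Chebyshev's inequality, each of the first two terms exceeds $d^{1/4}$ with probability $\tO(d^{-1/2})$. Take a union bound over $n$. We find $M$ with $d^{1/4}\le M\lesssim d^{1/4}$ such that the event
\[
\Omega_1=\{x\in\Omega:\ H(y_n)-H(x)\le M\text{ for all }n<N\}
\]
has probability $1-\tO(d^{-1/4})$.

Fix $m\in\mathcal M$ and compose $r(m,\cdot)$ with the Euclidean projection onto the symmetric convex set $\mathcal B$. By Lemma \ref{lem:r}, the result is an odd $\Lambda$-Lipschitz function on $\R^d$, and so it has Gaussian mean zero. By Gaussian concentration, the set
\[
\mathcal U=\{(m,v)\in\mathcal M\times\mathcal B:\ |r(m,v)|>2\Lambda\sqrt M\}
\]
satisfies $\mu(\mathcal U)\le2e^{-2M}$. The map $x\mapsto y_n$ is a composition of shears, so it is a volume preserving bijection. Therefore
\[
\mu\big(x\in\Omega_1:\ y_n\in\mathcal U\big)\le e^M\mu(\mathcal U)\le2e^{-M}.
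\]
On $\Omega_1$, outside a negligible set, we conclude that $|R|\le2N\Lambda\sqrt M\lesssim d^{-1/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove a weighted version. Let $F$ be a $C^1$ function with $F\lesssim1$ and $\nabla F\lesssim d^{-1/2}$ on $\Omega'$. We claim that
\begin{equation}\label{eq:weighted}
\E\,[\chi Ff(\Delta)]=\E\,\big[\chi Ff\big(l^2\sqrt{\Sigma_d}\,Z+\tfrac12l^4\Sigma_d\big)\big]+\tO(d^{-1/8}).
\end{equation}
Put $A=h^2\alpha_\tau$, $s=l^4S_\tau^+$ and $\xi=h^2J\nabla K_\tau$. On $\Omega'$ we have
\[
|\xi|\lesssim1,\qquad |\nabla s|\lesssim d^{-1/2},\qquad \xi\cdot\nabla H=A,\qquad \xi\cdot\nabla A=l^4S_\tau .
\]
By Proposition \ref{prop:exp} and Lemma \ref{lem:mom}, we may replace $\Delta$ by $A+s/2$ on the left of \eqref{eq:weighted}. Since $|\sqrt u-\sqrt v|\le\sqrt{|u-v|}$, we may replace $l^4\Sigma_d$ by $s$ on the right. We may also replace $f$ by its convolution $f_\eta$ with $N(0,\eta^2)$, where $\eta=d^{-1/8}$. Each replacement costs $\tO(d^{-1/8})$, and $|f_\eta^{(k)}|\le C\eta^{1-k}$ for $k=1,2,3$.

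For $t\in[0,1]$ define, averaging over $Z$ only,
\[
u_k=\E_Z\,f_\eta^{(k)}\big(tA+\sqrt{(1-t^2)s}\,Z+s/2\big),\qquad \omega(t)=\E\,[\chi Fu_0].
\]
We must show that $\omega(1)-\omega(0)\lesssim d^{-1/8}$. By the heat equation,
\[
\partial_tu_0=Au_1-tsu_2,\qquad \nabla u_1=tu_2\nabla A+\tfrac12\big(u_2+(1-t^2)u_3\big)\nabla s .
\]
Apply Lemma \ref{lem:ibp} to $\E\,[\chi Fu_1A]$. Up to a negligible term,
\[
\omega'(t)=\E\,\Big[\chi\Big(u_1\,\xi\cdot\nabla F+tFu_2\,(l^4S_\tau-s)+\tfrac12F\big(u_2+(1-t^2)u_3\big)\,\xi\cdot\nabla s\Big)\Big].
\]
By Lemma \ref{lem:mom}, $\omega'(t)\lesssim d^{-1/2}+\eta^{-1}d^{-1/4}+\eta^{-2}d^{-1/2}\lesssim d^{-1/8}$. This proves \eqref{eq:weighted}.

Taking $F=1$ gives the first assertion, since $\E\,[1-\chi]$ is negligible. For the second, take $f(u)=1\wedge e^{-u}$ and use the identity $\E_Zf(\sqrt s\,Z+s/2)=2\Phi(-\sqrt s/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poinc}]
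By tensorisation, $\mu$ also satisfies \eqref{eq:PI}. The function $\chi\Sigma_d$ is Lipschitz and $\E|\nabla(\chi\Sigma_d)|^2\lesssim1/d$. Hence $\mathrm{Var}(\chi\Sigma_d)\lesssim d^{-\epsilon}$. With $\bar\Sigma_d=\E\,[\chi\Sigma_d]$ we get $\E\big|\sqrt{\chi\Sigma_d}-\bar\Sigma_d^{1/2}\big|\lesssim d^{-\epsilon/4}$, and the formula follows from Theorem \ref{thm:main}.

If $\E\,[G^4]\le d^C$, then $\E\,[(1-\chi)\alpha_T^2]$ is negligible. So \eqref{eq:mean} allows us to use $d^{-1}\E\,[\alpha_T^2]$ instead.

For the last claim, pass to a subsequence along which $\bar\Sigma_d$ converges. Then $l\,\E\,[a(x)]$ converges uniformly on the interval. The limit has a unique maximiser, at which the acceptance probability is $a^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sjd}]
By stationarity $\E|q^1-q^0|^4\le16d^C$, and $C_d$ is bounded in $L^2$. So the complement of $\Omega$ makes a negligible contribution to each side. On $\Omega$, Proposition \ref{prop:global} gives $d^{-1}|q_N-q|^2=C_d+\tO(h)$. On $\Omega'$ we have $|q(T)-q|\lesssim\sqrt d$ and $|D\varphi_T|\lesssim1$. Hence \eqref{eq:weighted} applies with $F=C_d$ and $f(u)=1\wedge e^{-u}$.
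\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Put $\rho=|q|$, $z=(\rho^2-d)/(2\sqrt d)$ and $u=p\cdot q/\rho$. The force is radial, so each of the three leapfrog shears conserves the angular momentum $\mathcal L=\rho\,(|p|^2-u^2)^{1/2}$. Write $\mathcal L=d+c\sqrt d$.

Under $\mu$, the variables $\rho-\sqrt d$, $u$ and $(|p|^2-u^2)^{1/2}-\sqrt d$ are independent. Their limiting densities are proportional to $e^{-t^2-W(t)}$, $e^{-t^2/2}$ and $e^{-t^2}$. Hence $(z,u,c)$ converges in law to a vector with a positive density on $\R^3$. For bounded $(z,u,c)$,
\begin{equation}\label{eq:Hrad}
H=\mathcal L+\tfrac12u^2+\tfrac12(2z-c)^2+W(z)+o(1).
\end{equation}

We have $q_{n\pm1}=(1-h^2\omega_n/2)q_n\pm hp_n$, with $\omega_n=1+W'(\rho_n-\sqrt d)/\rho_n$. Taking squared norms gives
\[
\rho_{n\pm1}^2-\rho_n^2=\pm2h\big(1-\tfrac{h^2}2\omega_n\big)\rho_nu_n+h^2\Big(u_n^2+\frac{\mathcal L^2}{\rho_n^2}-\omega_n\rho_n^2+\frac{h^2}4\omega_n^2\rho_n^2\Big).
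\]
For bounded $z_n$ and $c$, this reads
\[
z_{n\pm1}-z_n=\pm h(1+o(1))u_n+\tfrac{h^2}2\big(b(z_n)+u_n^2/\sqrt d+o(1)\big),
\]
where $b(z)=2c+l^2/4-4z-W'(z)$ and the $o(1)$ terms are the same for both signs.

The force is globally Lipschitz and vanishes at the origin, so $|u_n|\le|p_n|=\mathcal O(\sqrt d)$. The lower sign therefore gives $u_n=(1+o(1))(z_n-z_{n-1})/h+\mathcal O(h)$. As long as $z_n$ and this difference quotient are bounded, adding the two signs gives
\[
z_{n+1}-2z_n+z_{n-1}=h^2\big(b(z_n)+o(1)\big).
\]
By the discrete Gronwall lemma, $(z_n,u_n)-(z,\dot z)(t_n)\to0$, uniformly in $n\le N$ and for $(z_0,u_0,c)$ in compact sets. Here $\ddot z=b(z)$, $z(0)=z_0$ and $\dot z(0)=u_0$.

This equation conserves $\frac12\dot z^2+\frac12(2z-c)^2+W(z)-\frac{l^2}4z$. By \eqref{eq:Hrad}, $\Delta$ converges in law to $\Delta_\infty=\frac{l^2}4(z(\pi)-z(0))$. Variation of constants gives
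\[
z(t)=z_0\cos2t+\tfrac{u_0}2\sin2t+\big(c+\tfrac{l^2}8\big)\sin^2t-\tfrac12\int_0^t\sin\big(2(t-s)\big)W'(z(s))\,ds ,
\]
and so
\[
\Delta_\infty=\frac{l^2}8\int_0^\pi\sin(2s)\,W'(z(s))\,ds .
\]
Thus $\Delta_\infty$ is bounded. For $c=-l^2/8$, $z_0=0$ and small $u_0>0$, the motion is harmonic with frequency $\sqrt{4+\kappa}\in(2,3)$, so $z(\pi)>0$. By continuity $\Delta_\infty>0$ on an open set, and hence $a(l)<1$.

Finally, fix $(z_0,u_0,c)$ and let $l\to\infty$. Then $z(s)=\frac{l^2}8\sin^2s+\mathcal O(1)$. The last integrand therefore vanishes unless $\sin s=\mathcal O(1/l)$, and so $\Delta_\infty=\mathcal O(1)$. Fatou's lemma gives $\liminf_{l\to\infty}a(l)>0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The acceptance formula for HMC does not require independence or mixing. It holds, with a possibly random variance, when the potential is smooth and the integration error is delocalised. The value $0.651$ is then the largest possible optimal acceptance probability. Several questions remain open.

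\begin{itemize}
\item Proposition \ref{prop:counter} shows that some hypothesis beyond Euclidean smoothness is necessary. We have not shown that ours is the weakest possible, and we do not claim that the rate $d^{-1/8}$ is sharp.
\item For the $\phi^4$ model, Theorems \ref{thm:main} and \ref{thm:opt} apply at every temperature. We have proved concentration of $\Sigma_d$ only under \eqref{eq:PI}, and it would be interesting to prove it in every pure phase.
\item Like those of \cite{BPRSS}, our results concern one transition in stationarity, with $T$ fixed and with the efficiency criteria of Section \ref{sec:opt}. The limiting dynamics over many transitions, and the tuning that minimises asymptotic variances, are not treated here.
\end{itemize}

\end{document}
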